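# Sharp thresholds for cluster explosive synchronization in scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** When inertial oscillators have natural frequencies proportional to their degrees, mean-field theory predicts that they synchronize in a cascade ordered by degree. We prove that this cascade occurs and locate its steps. On sparse scale-free random graphs with any exponent $\gamma>2$, large fixed minimum degree and weak inertia, raising the coupling to $\lambda$ locks the hubs of degree below $(1-\delta)\kappa$, where $\kappa=16\alpha^2\lambda/(\pi^2D^2)$. Hubs of degree above $(1+\delta)\kappa$ rotate forever at explicit frequencies, although a stable fully locked state exists. No mean-field approximation is made, and bounded quenched disorder is allowed. On the annealed network we treat arbitrary inertia for $\gamma>3$ and find the threshold of degree $k$ with error $O(k^{4-\gamma}+k^{-1})$. For $\gamma>4$, clusters of large degree therefore lock one at a time.

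## I. Introduction

The route by which a network synchronizes depends on how its dynamics and its wiring are related. Gómez-Gardeñes et al. [1] found that a correlation between frequency and degree makes the transition of first-order Kuramoto oscillators abrupt. Inertia gives a second mechanism for abrupt transitions. Tanaka, Lichtenberg and Oishi [2] analyzed it by treating each oscillator as a damped pendulum in a stationary field.

Ji et al. [3,4] combined these ingredients. They observed that nodes join the synchronous component in groups of equal degree, which they called cluster explosive synchronization (CES). Their theory gives the range of locked degrees as a function of the coupling. It replaces the graph by its annealed average, assumes a stationary mean field, and assigns bistable oscillators to the locked or drifting state according to the direction of the sweep. Reference [4] leaves the mechanism of hysteresis on scale-free networks open.

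Gao and Efstathiou refined the self-consistent method and extended it to networks [5]. Its assumptions can fail, since drifting oscillators form secondary clusters that make the field oscillate [6,7]. Recently, Kim et al. [8] interpreted CES as one of two nucleation pathways, using simulations and an effective potential. Rigorous work covers prescribed clusters and solitary states [9], majority clusters under all-to-all coupling [10], identical oscillators on expanders [11], and hubs in networks of chaotic maps [12]. To our knowledge, none of these establishes the cascade, even on the annealed network.

Here, we derive the cascade from the equations of motion. Theorem 1 gives the synchronized boundary and the frequencies of the drifting clusters on sparse random graphs. Theorem 2 resolves individual clusters in the annealed model of Ref. [4]. The leading-order threshold is the one predicted in Refs. [2–4]. What is new is the proof that the coupled system obeys it for infinite time, with controlled errors, however the drifting nodes interact. Both theorems are asymptotic, and they concern the cascade rather than the first jump out of incoherence.

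Section II defines the model, and Sec. III gives comparison results for one oscillator. Sparse networks are treated in Sec. IV and annealed networks in Sec. V. Section VI concludes.

## II. The second-order Kuramoto model

### A. The model

We consider

$$
\ddot\theta_i+\alpha\dot\theta_i=\Omega_i+\lambda(t)\sum_{j=1}^NA_{ij}\sin(\theta_j-\theta_i),\qquad \Omega_i=D(k_i-\langle k\rangle)+\varepsilon_i, \tag{1}
$$

where $k_i$ is the degree and $|\varepsilon_i|\le q$ is quenched disorder. Let $S=\sum_ik_i$, and give node $i$ the weight $\nu_i=k_i/S$. We assume

$$
\nu\{i:k_i\ge x\}\le C_0x^{2-\gamma}\qquad(x\ge1), \tag{2}
$$

with $\gamma>2$ and $C_0$ independent of $N$. This is the tail of a degree distribution $P(k)\propto k^{-\gamma}$. It implies $\langle k\rangle=O(1)$ and $k_{\max}=O(N^{1/(\gamma-1)})$. For $\gamma>3$ it also implies $\langle k^2\rangle=O(1)$.

In the *configuration model*, the $S$ half-edges are paired uniformly at random. Multiple edges are kept, and a loop adds 2 to $A_{ii}$. In the *annealed network*, $A_{ij}=k_ik_j/S$.

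Phases take values in $\mathbb R$. Nodes are *locked together* if their phase differences stay bounded for all time. A *forward sweep* is a nondecreasing $C^1$ function $\lambda(t)$ that starts at $\lambda_0$ and equals $\lambda_1$ after some finite time.

### B. Local field

Selecting some of the neighbors of a node of degree $k$, we write its equation as

$$
\ddot\theta+\alpha\dot\theta=\Omega+e(t)+K\,\mathrm{Im}(he^{-\mathrm i\theta}),\qquad K=\lambda k. \tag{3}
$$

Here $h=k^{-1}\sum_jA_{ij}e^{\mathrm i\theta_j}$ is summed over the selected neighbors, and $e$ is the torque due to the others.

**Lemma 1.** Suppose that $K(t)\le K_1$, where $K_1\ge\alpha^2$, and that $1-\eta\le|h|\le1$ and $|\dot h|\le\eta\alpha$ with $\eta\le1/10$. There are a phase $\chi=\arg h+O(\eta)$ and a time $\tau$, with $d\tau/dt=1+O(\eta)$, such that $\phi=\theta-\chi$ obeys

$$
\phi_{\tau\tau}+\alpha[1+O(\eta)]\phi_\tau+K\sin\phi=\Omega[1+O(\eta)]+O\big(|e|+\eta\alpha\sqrt{K_1}\big). \tag{4}
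$$

The implied constants are absolute.

*Proof.* Let $\tilde h=\rho e^{\mathrm i\chi}$ be the average of $h$ over the preceding time interval of length $K_1^{-1/2}$. Then $|\tilde h-h|\le\eta\alpha K_1^{-1/2}$, and the first two derivatives of $\tilde h$ are bounded by $\eta\alpha$ and $2\eta\alpha\sqrt{K_1}$. Hence

$$
\ddot\phi+\alpha\dot\phi+K\rho\sin\phi=\Omega+e+O(\eta\alpha\sqrt{K_1}).
$$

Put $d\tau=\sqrt\rho\,dt$ and divide by $\rho$. The damping becomes $\alpha\rho^{-1/2}+\dot\rho/(2\rho^{3/2})=\alpha[1+O(\eta)]$. ∎

## III. Parameter space of the pendulum

We use the classical description of $\ddot\phi+\alpha\dot\phi+K\sin\phi=T$ [13]. There is a continuous nondecreasing function $I_c:(0,\infty)\to(0,1]$ that defines a critical torque $T_c(\alpha,K)=KI_c(\beta)$, where $\beta=\alpha/\sqrt K$. For $0\le T<T_c$, every trajectory converges to an equilibrium. For $T>T_c$, there is a unique running periodic solution, and its velocity is positive. Melnikov's method [14] gives

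$$
I_c(\beta)=\frac4\pi\beta+O(\beta^3)\qquad(\beta\to0). \tag{5}
$$

There is no quadratic term because reversing $t$ and $\phi$ reverses the signs of $\alpha$ and $T$. Since $I_c\le1$, we also have $T_c\le(4/\pi)\alpha\sqrt K+O(\alpha^2)$ for all $K$.

The next two lemmas adapt the usual phase-plane comparison method, used for oscillator clusters in Ref. [15], to fluctuating coefficients.

### A. Locked oscillators

**Lemma 2.** Let $\ddot\phi+\tilde\alpha(t)\dot\phi+K\sin\phi=T(t)$, with $K$ constant, $\tilde\alpha\ge\alpha_->0$ and $|T|\le T_+<T_c(\alpha_-,K)$. Then $\phi$ is bounded, whatever the initial condition.

*Proof.* The velocity is bounded by some $v_*$. Choose $T'\in(T_+,T_c)$, and start the pendulum with parameters $(\alpha_-,K,T')$ at $\phi(0)$ with velocity $v_*+1$. Its trajectory gives a curve $B(\phi)>0$ on an interval $[\phi(0),\phi_b)$, with $B(\phi_b)=0$ and $T'\le K\sin\phi_b$.

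Our solution can enter this interval from the left only below the curve. At a contact $\dot\phi=B>0$,

$$
\frac d{dt}[\dot\phi-B(\phi)]=T-T'-(\tilde\alpha-\alpha_-)B<0,
$$

so it cannot cross the curve. At $(\phi_b,0)$ its acceleration is negative. Thus $\phi\le\phi_b$ forever. The same argument applies to $-\phi$. ∎

### B. Drifting oscillators

For complex $F$ and $T>T_c(\alpha,|F|)$, let $V(\theta;\alpha,F,T)>0$ be the periodic solution of

$$
VV'=T-\alpha V+\mathrm{Im}(Fe^{-\mathrm i\theta}). \tag{6}
$$

It is smooth in the parameters, because its Floquet multiplier $\exp(-\alpha\oint d\theta/V)$ is less than one. Its average over $\theta$ is exactly $J=T/\alpha$.

**Lemma 3.** Let $\ddot\theta+\tilde\alpha(t)\dot\theta=T(t)+\mathrm{Im}(F(t)e^{-\mathrm i\theta})$. Put $V=V(\theta;\alpha_+,F(t),T_-(t))$, where $\tilde\alpha\le\alpha_+$ and $T-T_-\ge\Delta>0$. If $|\partial_t(V^2/2)|<\Delta V$ everywhere, the inequality $\dot\theta\ge V$ is preserved in time. Reversing the comparisons of damping and torque gives an upper barrier. If $T_-$ is constant, then $|\partial_t(V^2/2)|\le2|\dot F|$.

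*Proof.* At a contact $\dot\theta=V$, the derivative of $(\dot\theta^2-V^2)/2$ is at least $\Delta V-\partial_t(V^2/2)>0$. The upper barrier is analogous.

For the last claim, let $Y=\partial_t(V^2/2)$ and $g=\mathrm{Re}(\dot Fe^{-\mathrm i\theta})$. Differentiating Eq. (6) gives $(Y-g)'=-\alpha_+Y/V$. Hence $Y=0$ at the extrema of the periodic function $Y-g$. It follows that $|Y-g|\le|\dot F|$ and $|Y|\le2|\dot F|$. ∎

Now take $F=K\ge0$ and set $U^2=V(\pi)^2+2K(1+\cos\theta)$, which is an orbit of the undamped pendulum. Integrating Eq. (6),

$$
|V^2-U^2|=2\alpha\Big|\int_\pi^\theta(J-V)\Big|\le4\pi\alpha J .
$$

Thus $|V-U|\le\sqrt{4\pi\alpha J}$. Since $V(\pi)\le U\le V(\pi)+2\sqrt K|\cos(\theta/2)|$, averaging over $\theta$ gives

$$
J-\tfrac4\pi\sqrt K-O(\sqrt{\alpha J})\le V\le J+2\sqrt K+O(\sqrt{\alpha J}). \tag{7}
$$

If $\alpha/J\to0$ and $K/J^2$ stays in a compact subset of $[0,\pi^2/16)$, then $V$ is within $o(J)$ of the undamped orbit with average $J$. That orbit is

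$$
U(\theta)=\frac{2\sqrt K}{\mu}\sqrt{1-\mu^2\sin^2(\theta/2)},\qquad \frac{\mathsf E(\mu)}\mu=\frac{\pi J}{4\sqrt K}, \tag{8}
$$

where $\mathsf K$ and $\mathsf E$ denote the complete elliptic integrals of modulus $\mu$. Its frequency is

$$
\frac{2\pi}{\oint d\theta/U}=\frac{\pi^2J}{4\mathsf E(\mu)\mathsf K(\mu)}.
$$

## IV. Synchronized boundaries on sparse networks

**Theorem 1.** Let $\gamma>2$ and $0<\delta<1/2$. There is a constant $m_0(\delta)$ with the following property. Consider the configuration model with $k_{\min}\ge m_0$, degrees satisfying Eq. (2), and $q/D$ bounded. Let the parameters and the forward sweep depend on $N\to\infty$ so that

$$
\log^2N\le\frac{\lambda_0}D,\quad\lambda_0=o(\lambda_1),\quad\frac{\lambda_1}D\le\Big(\frac{\alpha^2}D\Big)^{\frac{\gamma-2}{2\gamma-2}},\quad\sup\dot\lambda=o(\alpha\lambda_1). \tag{9}
$$

Put $\kappa=16\alpha^2\lambda_1/(\pi^2D^2)$. With probability tending to one over the graph, the following hold for every realization of the disorder and every solution with $\dot\theta_i(0)=\Omega_i/\alpha$ whose initial phases lie in an interval of length 3.

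(a) A set of $N-o(N)$ nodes is locked together. It contains every node with
$$(\log N)^{2+3/(\gamma-2)}\le k_i\le(1-\delta)\kappa.$$

(b) Every node with $k_i\ge(1+\delta)\kappa$ rotates forever relative to that set. All limit points of $\theta_i(t)/t$ lie between $(1-\delta)\omega_{k_i}$ and $(1+\delta)\omega_{k_i}$, where

$$
\omega_k=\frac{Dk}\alpha\,\frac{\pi^2}{4\mathsf E(\mu)\mathsf K(\mu)},\qquad\frac{\mathsf E(\mu)}\mu=\sqrt{\frac k\kappa}. \tag{10}
$$

(c) The same network has a smooth branch of fully locked states over $\lambda\in[\lambda_0,\lambda_1]$, linearly stable modulo rotation.

For example, with $\gamma=3$ one may take $\alpha^2/D=\log^{12}N$, $\lambda_0/D=\log^2N$ and $\lambda_1/D=\log^3N$. For a pure power law, each cluster near the boundary then contains $N/(\log N)^{O(1)}$ nodes. The mean degree stays bounded.

Throughout the proof, $\Lambda=\lambda_1/D$, and $a\le1/100$ is a small constant chosen in terms of $\delta$ alone. Constants in $O(a)$ are absolute, and those in $O_\delta(a)$ depend only on $\delta$. We put $R=1000/a$.

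### A. Network estimates

Let $Q_{ij}=A_{ij}/k_i$. Norms and means in this subsection use the weights $\nu$. Let $\sigma$ be the norm of $Q$ on functions of mean zero.

*Expansion.* For $m_0$ large enough, with high probability,

$$
\sigma\le1/(8R). \tag{11}
$$

We use Friedman's theorem in its configuration-model form [16]. For fixed $d\ge3$, the nontrivial transition eigenvalues of a random $d$-regular multigraph have modulus at most $2\sqrt{d-1}/d+o(1)$ with high probability.

Take $d$ even, and divide the half-edges of each node into blocks of size $d$. Pool the leftovers into further blocks, adding fewer than $d$ dummy half-edges. A uniform pairing makes the blocks a random $d$-regular multigraph. Deleting the dummies and randomly re-pairing their partners recovers our model, and changes $O(d)$ pairs.

Lift a mean-zero node function to the half-edges, with value zero on the dummies. Replacing it by its block averages changes it by at most $\sqrt{d/m_0}$ in relative norm. Each changed pair affects the normalized quadratic form by $O(1/m_0)$. Therefore

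$$
\sigma\le2/\sqrt d+2\sqrt{d/m_0}+O(d/m_0).
$$

Choosing $d$ and then $m_0$ proves Eq. (11).

*Slow neighbors.* Call a node *slow* if its degree is less than $x=\Lambda^{2/(\gamma-2)}$. Equation (1) gives $|\dot\theta_i|\le2\lambda_1k_i/\alpha$ at all times. By Eq. (9), $\lambda_1x/\alpha^2\le1/\Lambda$, so

$$
|\dot\theta_j|\le2\alpha/\Lambda\qquad\text{for every slow node }j. \tag{12}
$$

The other nodes have total weight at most $C_0\Lambda^{-2}$. Pair the half-edges of node $i$ one at a time. Each has conditional probability at most $2C_0\Lambda^{-2}$ of reaching a node that is not slow. By Chernoff's bound and a union bound, with high probability every node $i$ has $O(k_i\Lambda^{-2}+\log N)$ such edges.

From now on, $h_i$ is the local field of the slow neighbors. In Eq. (3) we then have

$$
|\dot h_i|\le2\alpha/\Lambda,\qquad|e_i|=O\big(\lambda_1k_i\Lambda^{-2}+\lambda_1\log N\big). \tag{13}
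$$

*A barrier around the hubs.* Set $p=\log^{-3}N$. Let $H$ consist of the nodes of largest degree, with total weight between $p$ and $2p$. By Eq. (2), all nodes outside $H$ are slow and have degree less than $(\log N)^{2+3/(\gamma-2)}$.

Choose a constant $k_0$ with $\nu\{k_i>k_0\}\le(8R)^{-2}$, and put $b=(4R+1)\sqrt p$. Define a monotone map by $(\mathcal Tw)_i=1$ on $H$ and

$$
(\mathcal Tw)_i=\min\Big\{1,\big[R(Qw)_i+\sqrt p-b\mathbf 1_{k_i\le k_0}\big]_+\Big\}\qquad(i\notin H).
$$

Suppose $w\ge0$ and $\|w\|\le4\sqrt p$. Its mean $\bar w$ is at most $4\sqrt p$, so outside $H$ we have $\mathcal Tw\le R|Qw-\bar w|+b\mathbf 1_{k_i>k_0}$. Hence

$$
\|\mathcal Tw\|\le\sqrt{2p}+4R\sigma\sqrt p+b/(8R)\le4\sqrt p.
$$

The iterates of $0$ therefore increase to a fixed point $w$ with $\|w\|\le4\sqrt p$.

Define the *core* $G=\{i:w_i<1\}$. Its complement has weight at most $16p$, so $|G|=N-o(N)$. On the core,

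$$
R(Qw)_i+\sqrt p-w_i\le b\mathbf 1_{k_i\le k_0},\qquad\text{and hence}\quad(Qw)_i\le2/R\le a. \tag{14}
$$

The fraction of the edges of any node $i$ that end outside $G$ is at most $(Qw)_i$.

The weighted average of $Qw$ over $H$ is at most $\bar w+\sigma\|w\|/\sqrt{\nu(H)}\le4\sqrt p+4\sigma\le a/2$. Permuting the half-edges of $H$ preserves both $w$ and the law of the pairing. Conditionally on the orbit under these permutations, $(Qw)_i$ for $i\in H$ is thus the mean of $k_i$ samples drawn without replacement from a fixed list in $[0,1]$. Hoeffding's inequality [17] bounds the probability that it exceeds $a$ by $e^{-a^2k_i/2}$. With high probability, therefore,

$$
(Qw)_i\le a\qquad\text{for all }i\in H\text{ with }k_i\ge\log^2N. \tag{15}
$$

The rest of the proof is deterministic.

### B. Coherence of the core

We show that the core stays coherent whatever the other nodes do. For $i\in G$, put $y_i=\theta_i+\dot\theta_i/\alpha$, and use the time $s=\int\lambda\,dt/\alpha$. By Eqs. (1), (9) and (12),

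$$
\frac{dy_i}{ds}=\sum_{j\in G}A_{ij}\sin(y_j-y_i)+\sum_{j\notin G}A_{ij}\sin(\theta_j-\theta_i)+k_if_i,
$$

where $|f_i|=O(\log^{-2}N)=o(\sqrt p)$.

Suppose that at time $s_0$ there is an interval $\mathcal I$, of length at most $3+a$, such that

$$
\operatorname{dist}(y_i,\mathcal I)\le aw_i\qquad(i\in G). \tag{16}
$$

This holds initially. Define $c_{ij}=\sin(y_j-y_i)/(y_j-y_i)$ if both nodes are in $G$, and $c_{ij}=1$ otherwise. On the whole graph, solve the auxiliary linear equation

$$
\frac{d\xi_i}{ds}=\sum_jA_{ij}c_{ij}(\xi_j-\xi_i).
$$

For $i\in G$, take $\xi_i(s_0)$ to be the point of $\mathcal I$ nearest to $y_i$. For other nodes take any point of $\mathcal I$. We claim that, for $s_0\le s\le s_0+300\log N$,

$$
|y_i-\xi_i|\le aw_i+k_0b(s-s_0)\qquad(i\in G). \tag{17}
$$

The last term is $O(\log^{-1/2}N)$. While Eq. (17) holds, differences within the core stay below $3.1$, we have $1/100\le c_{ij}\le1$, and the maximum principle keeps $\xi$ in $\mathcal I$.

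Consider a node at which $y_i-\xi_i$ touches its upper bound. At least half of its edges end in $G$, and each other edge contributes at most $4+a$ to the derivative of $y_i-\xi_i$. Consequently,

$$
\begin{aligned}
\frac{d(y_i-\xi_i)}{ds}&\le k_i\Big[a(Qw)_i-\frac{aw_i}{200}+(4+a)(Qw)_i+|f_i|\Big]\\
&<\frac{ak_i}{200}\big[R(Qw)_i+\sqrt p-w_i\big]\le k_0b,
\end{aligned}
$$

where the last step is Eq. (14). The bound cannot be crossed. The lower bound is symmetric, which proves Eq. (17).

Because $c_{ij}$ is symmetric, the arithmetic mean $\bar\xi$ is conserved. By Eq. (11),

$$
\frac d{ds}\sum_i(\xi_i-\bar\xi)^2=-\sum_{i,j}A_{ij}c_{ij}(\xi_i-\xi_j)^2\le-\frac1{100}\sum_i(\xi_i-\bar\xi)^2.
$$

At the end of the time interval, $|\xi_i-\bar\xi|\le4/N$. Thus Eq. (16) holds again, now with the interval of length $a$ centered at $\bar\xi$. The argument can be repeated indefinitely.

After the first step, successive centers differ by at most $a/2$. Interpolating them smoothly gives a phase $\psi(t)$ such that, for all large $t$,

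$$
|\theta_i-\psi|\le3a\quad(i\in G),\qquad\dot\psi=o(\lambda_1/\alpha),\qquad\ddot\psi=o(\lambda_1^2/\alpha^2). \tag{18}
$$

In particular, the core is locked together. For any node with $(Qw)_i\le a$, we obtain

$$
|h_i-e^{\mathrm i\psi}|\le5a,\qquad|e_i|\le a\lambda_1k_i. \tag{19}
$$

By Eq. (15), this includes every node of degree at least $(\log N)^{2+3/(\gamma-2)}$.

### C. Increasing coupling

Write $k=k_i$ and $K=\lambda_1k$. We will use the identity

$$
Dk=\frac4\pi\alpha\sqrt K\,\sqrt{k/\kappa}. \tag{20}
$$

*Proof of (a).* Take a node in the stated range of degrees, and consider large times. If $K\le\alpha^2$, put $\phi=\theta_i-\psi$. By Eqs. (18) and (19), this is a pendulum with torque at most $[6a+o(1)]K$. Since $T_c(\alpha,K)\ge KI_c(1)$, Lemma 2 shows that $\phi$ is bounded when $a$ is small.

Now let $K>\alpha^2$ and $k\le(1-\delta)\kappa$. Equation (13) gives

$$
\frac{|e_i|}{\alpha\sqrt K}=O\Big(\frac1\Lambda+\frac{\lambda_1\log N}{\alpha^2}\Big)=o(1).
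$$

Apply Lemma 1 with $\eta=5a$. The damping is at least $\alpha_-=\alpha[1-O(a)]$, and by Eq. (20) the torque is at most

$$
\alpha\sqrt K\Big[\frac4\pi\sqrt{k/\kappa}+O(a)\Big].
$$

Choose $\beta_\delta$ such that $I_c(\beta)\ge(4/\pi)(1-\delta/4)\beta$ for $\beta\le\beta_\delta$. If $\beta=\alpha/\sqrt K\le\beta_\delta$, the torque is below $T_c(\alpha_-,K)$ for small $a$, because $\sqrt{k/\kappa}\le1-\delta/2$.

If $\beta_\delta<\beta<1$, then $k/\kappa=\pi^2/(16\beta^2\Lambda^2)\to0$, whereas $T_c(\alpha_-,K)\ge\alpha\sqrt K\,I_c(\beta_\delta/2)$. The same conclusion follows for small $a$.

In both cases Lemma 2 bounds $\theta_i-\chi$. By Eq. (19), $\chi-\psi$ is bounded too, so the node is locked to the core.

*Proof of (b).* Let $k\ge(1+\delta)\kappa$, $J=Dk/\alpha$ and $F(t)=\lambda(t)kh_i(t)$. Equations (9), (13) and (20) give

$$
\Omega_i+e_i=\alpha J[1+o(1)],\qquad\frac4\pi\sqrt{|F|}\le\frac J{\sqrt{1+\delta}},\qquad\alpha=o(J),\qquad|\dot F|=o(\alpha J^2).
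$$

The profiles $V_\pm=V(\theta;\alpha,F(t),(1\pm a)\alpha J)$ therefore exist at all times. By Eq. (7), they exceed $\delta J/4$.

Initially $|F|\le\lambda_0k=o(J^2)$, so $V_\pm=[1\pm a+o(1)]J$ and $\dot\theta_i(0)$ lies between them. Lemma 3, with $\Delta=a\alpha J/2$, yields

$$
\frac{\delta Dk}{4\alpha}\le V_-\le\dot\theta_i\le V_+\qquad\text{for all }t\ge0. \tag{21}
$$

This estimate uses no assumption on the initial phases. These hubs keep rotating even if the rest of the network is incoherent.

For large $t$, Eq. (19) gives $F=K[e^{\mathrm i\psi}+O(a)]$. Away from the separatrix, the undamped orbit depends smoothly on the field and on its average $J$. Thus $V_\pm=U(\theta_i-\psi)+O_\delta(a)J$, with $U$ as in Eq. (8). Since $\dot\psi=o(J)$, the relative phase satisfies

$$
\dot\phi=U(\phi)[1+O_\delta(a)].
$$

Integrating over successive turns and using Eq. (20) gives Eq. (10), once $a$ is small enough.

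### D. Decreasing coupling

*Proof of (c).* We use a standard fixed-point construction of a cohesive state; compare Ref. [18]. If $g$ has $\nu$-mean zero, then $\|Q^ng\|_\infty\le\min\{1,\sigma^n\sqrt S\}\|g\|_\infty$. The operator $\Gamma=\sum_{n\ge0}Q^n$ therefore has sup norm $O(\log N)$ on such functions.

Let $\bar\Omega$ be the arithmetic mean of the $\Omega_i$. A solution of $\theta=\Gamma g(\theta)$, where

$$
g_i(\theta)=\frac{\Omega_i-\bar\Omega}{\lambda k_i}+\sum_jQ_{ij}\big[(\theta_i-\theta_j)-\sin(\theta_i-\theta_j)\big],
$$

is a locked state rotating at frequency $\bar\Omega/\alpha$. The function $g$ has $\nu$-mean zero, and its first term is $O(\log^{-2}N)$. For a large constant $C$, the map $\Gamma g$ sends the ball $\|\theta\|_\infty\le C/\log N$ into itself, with Lipschitz constant $O(1/\log N)$.

Its fixed point is smooth in $\lambda$. All edge cosines are positive, so the linearization is a damped oscillator system with positive definite stiffness modulo rotation. ∎

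A quasistatic backward sweep follows this branch and keeps every hub locked down to $\lambda_0$. A forward sweep to $\lambda_1$ leaves every hub above $(1+\delta)\kappa$ rotating.

## V. Individual clusters in the annealed network

We now return to the mean-field model of Ref. [4], keep the degrees integer, and allow any inertia. Define

$$
\lambda_{(k)}=\frac{\pi^2D^2(k-\langle k\rangle)^2}{16\alpha^2k}. \tag{22}
$$

**Theorem 2.** Consider the annealed network with $q=0$, fixed $\alpha,D>0$, and degrees satisfying Eq. (2) with $\gamma>3$. There are positive constants $c,C,\lambda_*$, independent of $N$, with the following property. Let $\lambda_0\ge\lambda_*$ and $100\lambda_0\le\lambda_1\le200\lambda_0$, and put

$$
\eta=\lambda_0^{3-\gamma}+\lambda_0^{-2},\qquad L=\{i:k_i\le c\lambda_0\}.
$$

Start the nodes of $L$ at rest in the locked configuration (23) of their subnetwork. Give the other nodes arbitrary phases and velocities $\Omega_i/\alpha$. For every sufficiently slow forward sweep, whose admissible rate may depend on $N$, the nodes of $L$ are locked together. Moreover, every node outside $L$, of degree $k$,

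(a) is locked to $L$ if $\lambda_1>(1+C\eta)\lambda_{(k)}$;

(b) rotates forever relative to $L$ if $\lambda_1<(1-C\eta)\lambda_{(k)}$.

The cluster of degree $k$ is thus captured within $O(k^{4-\gamma}+k^{-1})$ of $\lambda_{(k)}$. Since

$$
\lambda_{(k+1)}-\lambda_{(k)}\longrightarrow\frac{\pi^2D^2}{16\alpha^2},
$$

these windows are disjoint for large $k$ when $\gamma>4$. Between consecutive windows, one whole cluster is locked while the whole next cluster rotates.

### A. Order parameter

We first control $h=\sum_{j\in L}\nu_je^{\mathrm i\theta_j}$. Every node obeys Eq. (3) with this field and with $e_i=O(k_i\lambda_0^{3-\gamma})$. The constant $c$ will be chosen small, and then $\lambda_*$ large, so that $|L|\ge N/2$.

In this subsection, bars, inner products and norms refer to the uniform average over $L$. Since $\sum_i\Omega_i=0$ and $\langle k^2\rangle=O(1)$, we have $\bar\Omega=O(\eta)$ and $\|e\|=O(\eta)$. Averaging the equations over $L$ gives $d\bar\theta/dt=O(\eta)$.

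The locked configuration is defined by

$$
\sin\vartheta_i=\frac{\Omega_i-\bar\Omega}{\lambda k_i\rho},\qquad\rho=\sum_{j\in L}\nu_j\cos\vartheta_j. \tag{23}
$$

For large $\lambda$, the equation for $\rho$ is a contraction on $[1/2,1]$. Its solution gives $\vartheta_i=O(1/\lambda)$, smooth in $\lambda$. It satisfies $\lambda\nabla\Phi(\vartheta)=\Omega-\bar\Omega$, where

$$
\Phi(\theta)=\frac1{2|L|}\sum_{i,j\in L}A_{ij}[1-\cos(\theta_i-\theta_j)].
$$

Assume for now that all phase differences in $L$ are at most 1. Let $z$ and $u$ be $\theta-\vartheta$ and $\dot\theta$ with their means removed. Define

$$
\mathcal D(z)=\frac1{2|L|}\sum_{i,j\in L}A_{ij}(z_i-z_j)^2\ge\frac{\|z\|^2}{2\langle k\rangle},
$$

$$
\mathcal B=\Phi(\vartheta+z)-\Phi(\vartheta)-(\nabla\Phi(\vartheta),z),\qquad Z=\nabla\Phi(\vartheta+z)-\nabla\Phi(\vartheta).
$$

Between $\vartheta$ and $\vartheta+z$, the Hessian of $\Phi$ lies between $(\cos1)\mathcal D$ and $\mathcal D$. Hence $\mathcal D(z)/4\le\mathcal B\le\mathcal D(z)/2\le(z,Z)$. We use the usual modified energy of a damped system,

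$$
\mathcal E=\tfrac12\|u\|^2+\tfrac\alpha2(z,u)+\tfrac{\alpha^2}4\|z\|^2+\lambda\mathcal B.
$$

Differentiating,

$$
\begin{aligned}
\dot{\mathcal E}&=-\tfrac\alpha2\|u\|^2-\tfrac{\alpha\lambda}2(z,Z)+\big(e,u+\tfrac\alpha2z\big)+O(\dot\lambda)\\
&\le-c_1\mathcal E+O(\eta^2)+O(\dot\lambda),
\end{aligned}
$$

where $c_1>0$ is independent of $N$ and $\lambda_0$. The coefficient of $\dot\lambda$ is bounded in time, since the velocities and phase differences are. As $\mathcal E(0)=0$, a sufficiently slow sweep gives $\mathcal E=O(\eta^2)$.

By the Cauchy–Schwarz inequality, $|\dot h|\le\sum_{j\in L}\nu_j|\dot\theta_j|=O(\eta)$. Furthermore,

$$
|h|^2=\nu(L)^2-\frac{2|L|}S\Phi(\theta),\qquad\Phi(\theta)\le\mathcal D(\vartheta)+\mathcal D(z)=O(\eta).
$$

Thus $1-|h|=O(\eta)$. Extending $h$ as a constant to negative times, we may apply Lemma 1 to every node, with $K_1=\lambda_1k_i$ and parameter $O(\eta)$.

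It remains to justify the bound on phase differences. For $i\in L$, the torque $T$ in Eq. (4) satisfies

$$
\frac{|T|}{\alpha\sqrt{K_1}}\le\frac{2D\sqrt c}\alpha+o(1)\qquad(\lambda_0\to\infty).
$$

Consider the corresponding energy of one pendulum,

$$
\mathcal E_i=\tfrac12\phi_\tau^2+\tfrac\alpha2\phi\phi_\tau+\tfrac{\alpha^2}4\phi^2+K(1-\cos\phi).
$$

Writing $\tilde\alpha=\alpha[1+O(\eta)]$ for the damping, we have

$$
\frac{d\mathcal E_i}{d\tau}=-\big(\tilde\alpha-\tfrac\alpha2\big)\phi_\tau^2-\tfrac\alpha2K\phi\sin\phi-\tfrac\alpha2(\tilde\alpha-\alpha)\phi\phi_\tau+T\big(\phi_\tau+\tfrac\alpha2\phi\big)+K_\tau(1-\cos\phi).
$$

For $|\phi|\le1$, large $\lambda_0$ and a slow sweep, this is at most $-c_2\alpha\mathcal E_i+C_2T^2/\alpha$, with absolute constants $c_2,C_2>0$. Initially $\phi=O(1/\lambda_0)$ and $\phi_\tau=0$. Since $K\ge K_1/200$, it follows that $|\phi|\le O(D\sqrt c/\alpha)+o(1)$.

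Choose $c$ small and then $\lambda_*$ large, so that $|\theta_i-\arg h|\le1/4$. Phase differences in $L$ then never reach 1. All the estimates above hold forever, and $L$ is locked together.

### B. Synchronized boundary

For a node outside $L$, we have $k>c\lambda_0$. Both $|e_i|$ and $\eta\alpha\sqrt{K_1}$ are then $O(\eta\Omega_i)$, so Eq. (4) becomes

$$
\phi_{\tau\tau}+\alpha[1+O(\eta)]\phi_\tau+\lambda k\sin\phi=\Omega_i[1+O(\eta)]. \tag{24}
$$

Throughout the sweep, $\beta^2=\alpha^2/(\lambda k)=O(\lambda_0^{-2})$. Equations (5) and (22) therefore give

$$
T_c\big(\alpha[1+O(\eta)],\lambda k\big)=\Omega_i\sqrt{\lambda/\lambda_{(k)}}\,[1+O(\eta)]. \tag{25}
$$

For $C$ large, part (a) follows from Lemma 2, applied after the sweep has ended.

For part (b), choose $C'$ such that the damping in Eq. (24) is at most $\alpha_+=\alpha(1+C'\eta)$ and the torque is at least $\Omega_i(1-C'\eta/2)$. Set

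$$
T_-(\lambda)=\Omega_i(1-C'\eta)\sqrt{\lambda/\lambda_1}.
$$

If $C$ is large enough, Eq. (25) gives $T_-(\lambda)>T_c(\alpha_+,\lambda k)$ on $[\lambda_0,\lambda_1]$. The profile $V(\phi;\alpha_+,\lambda k,T_-(\lambda))$ is positive and smooth on this compact range, so it satisfies the condition of Lemma 3 for a slow sweep.

Since $\lambda_0\le\lambda_1/100$, Eq. (7) bounds the initial profile by $[1/10+\pi/20+o(1)]\Omega_i/\alpha$. The initial velocity is $[1+O(\eta)]\Omega_i/\alpha$, which is larger. Hence $\phi_\tau\ge\min V>0$ forever. ∎

## VI. Conclusion

We have proved that second-order Kuramoto oscillators with degree-correlated frequencies lock in order of degree, in two regimes. On sparse random graphs with weak inertia, the synchronized boundary is $16\alpha^2\lambda/(\pi^2D^2)$ to within a factor $1\pm\delta$. To this accuracy it is independent of the degree exponent, the minimum degree and bounded frequency disorder. On the annealed network the boundary is obtained for any inertia when $\gamma>3$, and it separates consecutive large degrees when $\gamma>4$.

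The proofs identify the mechanism of hysteresis in these regimes. A rotating hub keeps the phase-averaged velocity $Dk/\alpha$ as the coupling grows. It is captured only when the corresponding average on the separatrix, $(4/\pi)\sqrt{\lambda k}$, reaches that value, which requires a coupling proportional to $k$. The locked state needs only a static balance of torques, and in Theorem 1 a coupling $D\log^2N$ suffices for all degrees at once.

Neither theorem covers the particular Barabási–Albert simulations of Ref. [4], which combine $\gamma=3$ with strong inertia. That case, small minimum degrees, and the first jump from incoherence remain open here.
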